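\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ein}{Ein}
\newcommand{\n}{\mathbf{n}}

\begin{document}

\title{\Large\textsc{Infinity in ambient cosmology: General solutions and the asymptotic condition}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We construct ambient metrics for the Einstein equations with a bulk fluid $P=\gamma\rho$ over an arbitrary real-analytic boundary spacetime, in every dimension $d\ge3$ and for all $\gamma\ne-1,\,-1+2/d$. The solutions are exact and are given by convergent series. The earlier warped construction solves the field equations only over Einstein spaces. For $\gamma<-1+2/d$, and for $\gamma>1$, the free data are a metric and a trace-free tensor subject to no constraint, and we prove that the solutions fill an open set of analytic Cauchy data. We also determine all homotheties between these ambient spaces. This gives a precise form of the asymptotic condition of ambient cosmology, and shows that it does not exclude singularities of the boundary spacetime.
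\end{abstract}

\section{Introduction}
Braneworld models and holography both place the observed four-dimensional world at the edge of a five-dimensional geometry. In the first, the bulk may carry rather general matter, but the edge is a hypersurface at finite distance. In the second, the edge is a conformal infinity, and near it the bulk is governed by a cosmological constant. Ambient cosmology, proposed by Antoniadis and Cotsakis \cite{ac1,review}, combines the two pictures. Spacetime is taken to be the conformal infinity of a bulk filled with a fluid, in the hope that this will control its singularities.

The proposal rests on Theorem 6.1 of \cite{review}. That theorem asserts that any 4-metric has a five-dimensional ambient metric solving the Einstein equations with a fluid source, and that the metric induced at infinity obeys an `asymptotic condition' of homothetic type. The ambient metrics used there are warped products. As we recall below, these solve the field equations only if the 4-metric is Einstein. Three questions therefore remain:
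\begin{itemize}
\item[A.] Does an arbitrary spacetime have an ambient metric?
\item[B.] How much of the boundary geometry is fixed by the bulk?
\item[C.] Are these bulks generic under inhomogeneous perturbations?
\end{itemize}
The last is a version of the genericity and stability problems in Sections 4.4 and 6.8 of \cite{review}. We answer all three in the real-analytic category. The answers depend on two exponents: $m$, the rate at which the bulk scales at the boundary, and $\nu$, the order at which the second free datum appears. For a four-dimensional boundary $m=-1/(1+2\gamma)$ and $\nu=1+3m$, and the outcome is as follows.
\begin{center}
\begin{tabular}{l|l|c}
\textbf{Fluid}&\textbf{Boundary}&\textbf{Free functions}\\\hline\hline
$\gamma<-1$&conformal infinity (big rip)&15, generic\\
$-1<\gamma<-1/2$&conformal infinity, infinitely distant&15, generic\\
$-1/2<\gamma\le1$&isotropic singularity&6\\
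$\gamma>1$&isotropic singularity&15, generic\\\hline
\end{tabular}
\end{center}

One remark is needed at the outset. Our exact solutions require analytic data. For smooth data the construction gives solutions only to infinite order at the boundary, and we make no claim of stability in smooth or Sobolev topologies.

Section 2 reviews earlier work and Section 3 states the results. Section 4 reduces the field equations to a Fuchsian system without constraints, and Section 5 solves such systems. The proofs are completed in Section 6, and Section 7 lists open problems.

\section{Earlier results}
Throughout, $M$ is a connected analytic manifold of dimension $d\ge3$. The bulk fields are a metric $G$ in dimension $d+1$, a density $\rho>0$ and a vector field $u$, subject to
\begin{equation}\label{field}
\Ein(G)=(1+\gamma)\rho\,u^\flat\otimes u^\flat-\gamma\rho\,G,\qquad G(u,u)=1 .
\end{equation}
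The signature on $M$ is arbitrary. For Lorentzian $M$ this is the bulk fluid of \cite{review,ack}, flowing along the extra dimension. For negative definite $M$ it is the usual Einstein--Euler system of cosmology.

\subsection{The Fefferman--Graham theorem}
For $\gamma=-1$ the source is a cosmological constant. The data at infinity are then a conformal class and a symmetric tensor whose trace and divergence are constrained \cite{fg}. For analytic data the expansion defines an exact solution, also when it contains logarithms \cite{kich,rendall}. Formal versions with a non-integer effective dimension are known for dilaton gravity \cite{ks} and for weighted manifolds \cite{case}. Our exponent $\nu$ plays the part of that dimension.

\subsection{Warped ambient metrics}\label{warped}
The ambient metrics of \cite{ac1,review} are reparametrizations of $G=dy^2+a(y)^2g$ with $u=\partial_y$. The tangential part of their Ricci tensor is
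\[
\Ric(g)-\big(aa''+(d-1)a'^2\big)g ,
\]
and \eqref{field} requires it to be a multiple of $g$. By Schur's lemma $g$ is then Einstein. For any other $g$ the slices must change shape along the extra dimension. Later work on these bulks \cite{ack} keeps the warped form, while \cite{pap,paps} examine and criticize the topological arguments attached to the proposal.

\subsection{Fluid cosmologies without symmetry}
The closest results are cosmological and concern $d=3$.
\begin{itemize}
\item The quasi-isotropic expansion of Lifshitz and Khalatnikov \cite{lk} was extended formally to $\gamma>-1/3$ in \cite{kks}. It is noted there, following \cite{mss}, that a similar expansion should describe the generic late-time behaviour for $\gamma<-1/3$. Leading gradient terms near a big rip were studied in \cite{gio}.
\item Anguige and Tod \cite{at} proved existence and uniqueness from a smooth metric at an isotropic singularity for $0<\gamma\le1$.
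\item Heinzle and Sandin \cite{hs} constructed analytic solutions for $\gamma>1$ with the full number of free functions. Genericity is meant there in the sense of function counting.
\item For scalar fields, nonlinear stability is known in power-law inflation \cite{hr,ring} and in the ekpyrotic regime \cite{bgio}. These theorems do not need analyticity, but they concern a different system.
\end{itemize}
We know of no earlier existence theorem for \eqref{field} with a general boundary metric in the range $\gamma<-1+2/d$, $\gamma\neq-1$, where the boundary is a conformal infinity. To our knowledge the classification and the openness theorem below are also new, the latter even for $d=3$, $\gamma>1$.

\section{Ambient cosmology over an arbitrary spacetime}
Let $\gamma\neq-1,\,-1+2/d$, and put
\[
m=\frac{2}{2-d(1+\gamma)},\qquad \nu=1+(d-1)m,\qquad \rho_0=\tfrac12d(d-1)m^2 .
\]
Then $m\ne0,1$, and
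\begin{equation}\label{ids}
md(1+\gamma)=2(m-1),\qquad md(1-\gamma)=2\nu,\qquad m(1-d\gamma)=\nu+1 .
\end{equation}
We have $\nu>0$ exactly when $\gamma<-1+2/d$ or $\gamma>1$. We call $\nu$ \emph{resonant} if it is a positive even integer.

Let $w>0$ be the extra coordinate and $D=w\partial_w$. A real function $U(w,x)$ is \emph{tame} if, near each point of $M$, it extends holomorphically to the product of a sector $0<|w|<r$, $|\arg w|<\theta$ and a polydisc, and satisfies there $U=U_0(x)+O(|w|^\delta)$ for some $\delta>0$. By Cauchy's estimates, the derivatives $D^j\partial_x^\beta(U-U_0)$ obey the same bound on smaller domains.

An \emph{ambient space} over $M$ is a solution of \eqref{field} on a one-sided neighbourhood of $M\times\{0\}$ of the form
\begin{equation}\label{form}
G=w^{-2m}\big(N^2dw^2+g_w\big),\qquad u=\Gamma(\n+w^m\xi).
\end{equation}
Here $N$ and $g_w$ are tame, with $N_0>0$ and $g_0$ non-degenerate, $\n=w^mN^{-1}\partial_w$ is the unit normal, $\Gamma>0$, and $\xi$ is tangent to $M$ and tends to zero with $w$. Ambient spaces that agree near $w=0$ are identified.

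\begin{theorem}[The ambient metric]\label{main}
Let $g$ be any analytic metric on $M$. If $\nu>0$, let $k$ be any analytic trace-free symmetric 2-tensor, and if $\nu\le0$ put $k=0$. There is exactly one ambient space $G[g,k]$ with $g_0=g$, with $N=(\det g_w/\det g)^{\gamma/2}$, and, if $\nu>0$, with an expansion of the form
\begin{equation}\label{expansion}
g_w=g+\sum_{0<2i<\nu}w^{2i}g_{(2i)}+\mathcal O\,w^\nu\log w+k\,w^\nu+o(w^\nu).
\end{equation}
It has the following properties.
\begin{itemize}
\item[i.] $g_w$ is a convergent power series in $w^2$ if $\nu\le0$, in $w^2$ and $w^\nu\log w$ if $\nu$ is resonant, and in $w^2$ and $w^\nu$ otherwise. The tensors $g_{(2i)}$ and $\mathcal O$ are determined locally by $g$, and $\mathcal O=0$ unless $\nu$ is resonant.
\item[ii.] The function $\Omega=(\rho/\rho_0)^{1/(d(1+\gamma))}$ is asymptotic to $w^m$. The metric $\Omega^2G$ extends continuously to $M$ and induces $g$ there. For $\gamma<-1+2/d$, $M$ is thus the conformal infinity of $G$.
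\item[iii.] If $\nu$ is not resonant, then $u=\n$ if and only if $\dv_gk=0$.
\end{itemize}
\end{theorem}

For non-resonant $\nu$, then, every analytic metric has an ambient space $G[g,0]$ whose fluid flows along the extra dimension, as in \cite{review}. The next result says what the bulk remembers. We write $\mathcal O^\circ$ for the trace-free part of $\mathcal O$.

\begin{theorem}[The asymptotic condition]\label{rigid}
Let $G=G[g,k]$ over $M$ and $G'=G[g',k']$ over $M'$. Let $\psi:M\to M'$ be a homeomorphism, let $c>0$, and put $\alpha=c^{1/(1-m)}$. The following are equivalent.
\begin{itemize}
\item[i.] $\psi$ extends to a homeomorphism $\Psi$ of one-sided neighbourhoods which is smooth for $w>0$ and satisfies $\Psi^*G'=c^2G$.
\item[ii.] $\psi$ is analytic, $\psi^*g'=\alpha^2g$, and $\psi^*k'=\alpha^{2-\nu}(k-\mathcal O^\circ\log\alpha)$.
\end{itemize}
The extension is unique near $M$.
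\end{theorem}

\begin{theorem}[Genericity]\label{generic}
Let $\nu>0$.
\begin{itemize}
\item[i.] Every ambient space over $M$ is isometric near $M$ to exactly one $G[g,k]$ by an isometry which extends to the identity of $M$.
\item[ii.] There is $\eta=\eta(d,\gamma)>0$ with the following property. Let $h$ be an analytic metric on $M$ and $S$ an analytic $h$-self-adjoint endomorphism field. Suppose that each point is the origin of a chart in which $h$ and $S$ extend holomorphically to the polydisc of radius $1/\eta$ and satisfy there
\begin{equation}\label{small}
|h-\mathrm{diag}(\pm1)|\le\eta,\qquad |S+mI|\le\eta .
\end{equation}
Then $h$ and $S$ are the induced metric and shape operator at $w=1$ of an ambient space defined for all $0<w\le1$.
\item[iii.] If $M$ is compact, the slices $w=w_0$ of any $G[g,k]$ satisfy the hypothesis of (ii), with $\eta/2$ on the right of \eqref{small}, for all small $w_0$ and after a constant rescaling of $G$.
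\end{itemize}
\end{theorem}

No constraints are imposed on $(h,S)$, because the constraint equations will define $\rho$ and $u$. By (i)--(iii), a small analytic perturbation of the data on such a slice evolves into another member of the family $G[g,k]$. Modulo diffeomorphisms of $M$, the pair $(g,k)$ contains $d^2-1$ functions, as many as the general Cauchy data for \eqref{field}.

\section{The ambient equations}
\subsection{Elimination of the fluid}
For a metric of the form \eqref{form} put
\[
K=\tfrac12g_w^{-1}Dg_w,\qquad A=K-mI,\qquad \ell=w^{1-m}N .
\]
Then $\n=\ell^{-1}D$, and the slices have shape operator $A/\ell$. In this section $\nabla$, $\Ric$, $R$, norms, and the raising and lowering of tangential indices refer to $g_w$. The Gauss and Codazzi equations give
\begin{align}
E&:=\ell^2\Ein(G)(\n,\n)\notag\\
&\phantom{:}=\rho_0-m(d-1)\tr K+\tfrac12\big[(\tr K)^2-\tr K^2-w^2N^2R\big],\label{E}\\
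J&:=\ell^2w^m\Ein(G)(\n,\cdot)=wN^2\big[\dv(A/N)-d_x(\tr A/N)\big].\label{J}
\end{align}
The tangential part of $\ell^2G^{-1}\Ric(G)$ is
\begin{equation}\label{tang}
w^2\big(N^2\Ric-N\nabla\nabla N\big)-DK-\big(\tr K-\nu-D\log N\big)A .
\end{equation}

As in \cite{lk}, we read the fluid off the normal components of \eqref{field}. With $\Gamma^{-2}=1+|\xi|^2$ and $q=\ell^2\rho\,\Gamma^2$, these components are
\[
E=q(1-\gamma|\xi|^2),\qquad J=(1+\gamma)q\,\xi^\flat .
\]
For small $\xi$ they are equivalent to
\begin{equation}\label{fluid}
\begin{gathered}
q=\tfrac12\Big(E+\sqrt{E^2+4\gamma(1+\gamma)^{-2}|J|^2}\Big),\\
\xi^\flat=\frac{J}{(1+\gamma)q},\qquad \ell^2\rho=E+(1+\gamma)q|\xi|^2 .
\end{gathered}
\end{equation}
In any ambient space $E\to\rho_0$ and $J\to0$. Hence $\ell^2\rho$ is tame, with limit $\rho_0$.

Put $\kappa=(1-\gamma)/(2(d-1))$. The tangential Ricci equations state that \eqref{tang} equals $(1+\gamma)q\,\xi\otimes\xi^\flat-2\kappa\ell^2\rho\,I$. Together with \eqref{fluid} they are equivalent to \eqref{field}. Indeed, if the difference $\mathcal E$ of the two sides of \eqref{field} has no normal components, they say that $\mathcal E=(\tr\mathcal E)\,G/(d-1)$ on the slices, and the trace of this relation gives $\mathcal E=0$. The Euler equations follow from the Bianchi identity, so there is no constraint to propagate.

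We now impose the gauge condition
\begin{equation}\label{gauge}
\mathfrak g:=D\log N-\gamma\tr K=0 .
\end{equation}
In a chart this means $N=\mu(x)|\det g_w|^{\gamma/2}$. Insert \eqref{E} and \eqref{fluid} in the tangential equations. The constant terms cancel by \eqref{ids}, and the terms linear in $\tr K$ cancel by the choice of gauge. What remains is
\begin{equation}\label{evol}
\begin{split}
(D-\nu)K={}&-(1-\gamma)(\tr K)K+\kappa\big[(\tr K)^2-\tr K^2\big]I\\
&+w^2\big[N^2(\Ric-\kappa RI)-N\nabla\nabla N\big]\\
&-(1+\gamma)q\big[\xi\otimes\xi^\flat-2\kappa|\xi|^2I\big].
\end{split}
\end{equation}

To describe the structure of this equation, write $W[U]=(w\partial U,\,w\partial DU,\,w^2\partial^2U)$, where $\partial$ stands for the derivatives along $M$. Call a function $F(U,V,W)$ \emph{admissible} if:
\begin{itemize}
\item it is real-analytic near $\mathcal U\times\{0\}\times\{0\}$, for an open set $\mathcal U$;
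\item $F(U,V,0)=O(|V|^2)$;
\item it is unchanged when the first two blocks of $W$ change sign together.
\end{itemize}
We have $D(D-\nu)g_w=2g_w[(D-\nu)K+2K^2]$, and the right side of \eqref{evol} is self-adjoint. Adjoin the equation $D(D-\nu)\mu=0$, of which we use only the solutions with $D\mu=0$. Then \eqref{evol} becomes a system
\begin{equation}\label{fuchs}
D(D-\nu)U=F(U,DU,W[U])
\end{equation}
for $U=(\mu,g_w)$, with $\mathcal U=\{\mu>0,\ \det g_w\neq0\}$. This $F$ is admissible. It is analytic because $E$ is near $\rho_0>0$. It is quadratic in $V$ at $W=0$ because $J$ vanishes there. Finally, $J$ is odd and $E$ is even in the number of tangential derivatives.

\subsection{Changes of the extra coordinate}
\begin{lemma}\label{coord}
Let $G$ be an ambient space, $\chi$ a tame function and $w'=we^\chi$. Label each gradient line of $w'$ by its end point $x'\in M$. Near $M$, $(w',x')$ are coordinates in which $G$ again has the form \eqref{form}, and the tame functions are the same in both systems. Moreover
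\begin{equation}\label{lead}
N_0'=e^{(m-1)\chi_0}N_0,\qquad g_0'=e^{2m\chi_0}g_0 .
\end{equation}
If $\nu>0$ and $\chi=\chi_1w^\nu+o(|w|^\nu)$ on a sector, then
\begin{equation}\label{shift}
g'_w(x)-g_w(x)=2m\chi_1w^\nu g_0+o(w^\nu).
\end{equation}
\end{lemma}

\begin{proof}
The gradient lines solve $Dx=w^2N^2\grad\chi/(1+D\chi)$. Picard iteration along rays from $w=0$ gives a solution $x=x'+O(w^2)$, holomorphic in $(w,x')$. Along it, $\log w'=\log w+\chi_0(x')+O(|w|^\delta)$. Near a real point the imaginary part of $\chi_0$ is small, so this relation can be inverted on a smaller sector by a contraction in $\log w$. The result is $w=w'e^{\chi'}$, with $\chi'$ tame and $\chi_0'=-\chi_0$. The change of coordinates and its inverse therefore preserve tameness.

There are no mixed terms in the new coordinates. With
\[
b=\big[(1+D\chi)^2+w^2N^2|d_x\chi|^2\big]^{1/2}
\]
we find $N'=e^{(m-1)\chi}N/b$ and
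\[
g'_{ij}=e^{2m\chi}\big(g_{ab}\,\partial_i'x^a\partial_j'x^b+w^2N^2\,\partial_i'\chi'\,\partial_j'\chi'\big).
\]
This gives \eqref{lead}. If $\chi=O(w^\nu)$, then $x-x'=O(w^{\nu+2})$ and $w/w'=1+O(w^\nu)$. Since $Dg_w\to0$, \eqref{shift} follows.
\end{proof}

We also need the equation for $\chi$ that makes $w'$ obey \eqref{gauge}. Since $\ell\dv_G\n=\tr K-md$, the identities \eqref{ids} put \eqref{gauge} in the invariant form
\[
\n(\log\ell)-\gamma\dv_G\n+\nu/\ell=0 .
\]
For the function $w'$ we have $\ell'=\ell/b$ and $\n'=(\ell b)^{-1}[(1+D\chi)D+w^2N^2\grad\chi]$. Substitute these and multiply by $\ell$. The result is affine in $D^2\chi$. Its coefficients are analytic in $U=(N,g_w,\chi)$, $DU$ and $W[U]$, and are even in the number of tangential derivatives. At $W=0$ it reads
\[
\mathfrak g+\nu D\chi-\frac{D^2\chi}{1+D\chi}=0 .
\]
Solving for $D^2\chi$, we see that $w'$ obeys the gauge condition if and only if
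\begin{equation}\label{chi}
D(D-\nu)\chi=\mathfrak g+F_1(U,DU,W[U]),
\end{equation}
where $F_1$ is admissible. When $\mathfrak g=0$, the equations \eqref{evol} and \eqref{chi} together form a system \eqref{fuchs} for $(\mu,g_w,\chi)$, and $\chi=0$ is one solution of \eqref{chi}.

\section{Asymptotics of Fuchsian systems}
We now study \eqref{fuchs} for any admissible $F$. Proposition \ref{series} is a version for systems of results known for scalar equations \cite{gt,ty}, and is close to \cite{kich}. Proposition \ref{forward} uses weighted norms in the manner of \cite{walter}. We prove both in the form required.

Let $B$ be a polydisc of radius at most one, and $\Delta(x)$ the distance to its boundary in the maximum norm. For holomorphic $f$ and $p\ge0$, put $|f|_p=\sup_B\Delta^p|f|$. Then
\begin{equation}\label{nagumo}
|f\tilde f|_{p+\tilde p}\le|f|_p|\tilde f|_{\tilde p},\qquad |\partial f|_{p+1}\le3(p+1)|f|_p .
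\end{equation}
The second inequality is Nagumo's lemma, and follows from Cauchy's estimate on a disc of radius $\Delta/(p+1)$.

Near $(U_*,0,0)$, with $U_*\in\mathcal U$, admissibility gives
\begin{equation}\label{split}
F=Q(U,V)[V,V]+L(U,V,W)\,W,
\end{equation}
where $Q$ and $L$ are convergent power series. In any commutative Banach algebra they define bounded Lipschitz maps of $(U-U_*,V,W)$ on a small ball, with constants independent of the algebra.

\subsection{Data at infinity}
Put $z=w^\nu$ if $\nu>0$ is not resonant. If $\nu$ is resonant, put $z=\tau w^\nu\log w$, with a small constant $\tau>0$ fixed below. If $\nu\le0$, omit $z$, $U_1$ and all terms $r^\nu$ from what follows.

\begin{proposition}\label{series}
Let $U_0,U_1$ be analytic near a point $x_0$, with $U_0$ taking values in $\mathcal U$.
\begin{itemize}
\item[i.] Equation \eqref{fuchs} has a solution which is a convergent power series in $w^2$ and $z$, with constant term $U_0$ and with $U_1$ as the coefficient of $w^\nu$. All other coefficients of order at most $\nu$ depend only on $U_0$.
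\item[ii.] Every tame solution with limit $U_0$ coincides near $(0,x_0)$ with one of these, for a unique $U_1$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Choose $B$ around $x_0$ so that $U_0,U_1$ are bounded on it and $U_0$ is close to $U_*=U_0(x_0)$. Treat $w$ and $z$ as independent variables, and give $w^iz^j$ the weight $\lambda=i+\nu j$. By \eqref{nagumo}, the series $f=\sum f_{ij}(x)w^iz^j$ with
\[
\|f\|=\sum|f_{ij}|_\lambda\,r^\lambda<\infty\qquad(0<r\le1)
\]
form a Banach algebra. On the terms of weight $\lambda$, $D$ acts as $\lambda$, or as $\lambda+\tau w^\nu\partial_z$ in the resonant case. Let $\mathcal X$ be the closed subspace of series that are even in $w$ and have $f_{00}=f_{01}=0$.

We define a right inverse $\mathcal T$ of $D(D-\nu)$ on $\mathcal X$. Only finitely many weights lie below any bound, so $|\lambda(\lambda-\nu)|\ge c_0(1+\lambda)^2$ for all weights $\lambda\neq0,\nu$, with $c_0>0$. In the non-resonant case neither exceptional weight occurs in $\mathcal X$, and $\mathcal T$ is division by $\lambda(\lambda-\nu)$. In the resonant case $\tau w^\nu\partial_z$ has norm at most $\tau\lambda$ on weight $\lambda$. For small $\tau$, a Neumann series therefore inverts $D(D-\nu)$ on each weight $\lambda\ne0,\nu$, with norm at most $C(1+\lambda)^{-2}$. On weight $\nu$ we put $\mathcal T(fw^\nu)=fz/(\tau\nu)$.

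For $X\in\mathcal X$ let $U=U_0+U_1w^\nu+\mathcal TX$, where $U_1w^\nu$ means $U_1z$ in the non-resonant case. Then $D(D-\nu)U=X$. Each factor $w\partial$ raises the weight by one and costs a factor $3(\lambda+1)r$ in norm. Hence, with $C$ independent of $r$,
\[
\|U-U_0\|+\|DU\|\le C(\|X\|+r^\nu),\qquad \|W[U]\|\le Cr(1+\|X\|).
\]
For the difference of two elements $X,\tilde X$ the corresponding bounds are $C\|X-\tilde X\|$ and $Cr\|X-\tilde X\|$.

The series $F(U,DU,W[U])$ is even in $w$ by the parity of $F$. Modulo $w$ it is $O(z^2)$, by \eqref{split}. It thus lies in $\mathcal X$. On the ball $\|X\|\le\eta$, the map $X\mapsto F(U,DU,W[U])$ has norm at most $C((\eta+r^\nu)^2+r)$ and Lipschitz constant at most $C(\eta+r^\nu+r)$. Taking first $\eta$ and then $r$ small makes it a contraction of the ball.

The fixed point is real. Its series converges for $|w|<r\Delta$, $|z|<(r\Delta)^\nu$, and so defines a tame solution. By \eqref{split}, the terms of weight $\lambda$ in $X$ involve only terms of lower weight in $U$. This proves the last assertion of (i).

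(ii) Let $U,\tilde U$ be tame solutions with the same limit. Put $Z=U-\tilde U$ and $X=D(D-\nu)Z$. Choose $\delta\in(0,1]$ small, with $\nu\notin\{\delta,2\delta,\dots\}$. By \eqref{split} and the mean value theorem, for small real $w$ and $x\in B$,
\begin{equation}\label{diff}
|X|\le C\big(w^\delta|Z|+w^\delta|DZ|+|W[Z]|\big).
\end{equation}
If $Z$ and $DZ$ are $O(w^a)$, then $X=O(w^{a+\delta})$ on a smaller polydisc. If $a+\delta<\nu$, integration of $(D-\nu)DZ=X$ from a fixed $w_0$ gives $DZ=O(w^{a+\delta})$, and hence $Z=O(w^{a+\delta})$.

Starting from $a=\delta$, we reach in finitely many steps $X=O(w^a)$ with $a>\max(\nu,0)$. Then $w^{-\nu}DZ$ has a holomorphic limit, which is zero if $\nu\le0$. If $\nu>0$, we get $Z=Z_1(x)w^\nu+O(w^a)$, and the limit is $\nu Z_1$.

Suppose the limit is zero. Then $DZ=w^\nu\int_0^ws^{-\nu-1}X\,ds$ and $Z=\int_0^ws^{-1}DZ\,ds$. A bound $|X|_p\le C_0w^{\beta}$, with $\beta\ge a$, therefore implies
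\[
|DZ|_p\le\frac{C_0w^\beta}{\beta-\nu},\qquad |Z|_p\le\frac{C_0w^\beta}{\beta(\beta-\nu)} .
\]
For $p=2l$ and $\beta=a+l\delta$, these denominators absorb the factors in \eqref{nagumo}. So \eqref{diff} gives $|X|_{p+2}\le C_1C_0w^{\beta+\delta}$, with $C_1$ independent of $l$. By induction, $|X|\le C_0w^a(C_1w^\delta/\Delta^2)^l$ for every $l$. Thus $X$ and $Z$ vanish near $(0,x_0)$.

This settles the case $\nu\le0$. If $\nu>0$, compare $U$ with the series solution having data $(U_0,0)$, and call the resulting coefficient $U_1$. The difference between $U$ and the series solution with data $(U_0,U_1)$ then has $Z_1=0$, and so vanishes.
\end{proof}

In particular, for $\nu>0$, two solutions with the same $U_0$ differ by $(U_1-\tilde U_1)w^\nu+o(|w|^\nu)$.

\subsection{Data at a finite distance}
For $0<\theta\le1$ let $\Sigma=\{e^{-t}:|\mathrm{Im}\,t|<\theta\min(\mathrm{Re}\,t,1)\}$. This region contains the interval $(0,1)$ and a sector at the origin.

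\begin{proposition}\label{forward}
Let $\nu>0$, $U_*\in\mathcal U$ and $0<\sigma\le\min(\frac12,\nu)$. There is $\eta>0$ with the following property. Let $B$ be a polydisc of any radius $R_0$, and let $0<w_0\le\eta R_0$. Let $U^0,V^0$ be holomorphic on $B$, and $f$ on $w_0\Sigma\times B$, all real for real arguments, with
\[
|U^0-U_*|\le\eta,\qquad|V^0|\le\eta,\qquad|f|\le\eta|w/w_0|^{2\sigma}.
\]
Then the equation $D(D-\nu)U=F(U,DU,W[U])+f$ has a solution on $w_0\Sigma\times\frac12B$ with $(U,DU)=(U^0,V^0)$ at $w=w_0$. This solution is tame, and its limit takes values in $\mathcal U$.
\end{proposition}

\begin{proof}
Rescale so that $w_0=R_0=1$. This replaces $w\partial$ by $\varepsilon w\partial$, where $\varepsilon\le\eta$ is the original ratio $w_0/R_0$. Treat $\varepsilon$ as a formal variable, and put $\omega(w)=\exp(1-|w|^\sigma)$, so that $1\le\omega<3$. The series $X=\sum X_i\varepsilon^i$, with $X_i$ holomorphic on $\Sigma\times B$ and
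\[
\|X\|=\sum_ir^i\sup_{w\in\Sigma}\,\omega(w)^{-i}|X_i(w,\cdot)|_i<\infty,
\]
form a Banach algebra. We integrate from $1$ to $w$ along paths that are straight in $\log w$. On such a path $|s|\ge|w|$, and
\begin{equation}\label{gain}
\int_1^w|s|^\sigma\omega(s)^i\,\Big|\frac{ds}{s}\Big|\le\frac{\sqrt2}{\sigma}\int_{|w|^\sigma}^1e^{i(1-y)}dy\le\frac{C\,\omega(w)^i}{1+i}.
\end{equation}
Given $X$, define
\[
V=w^\nu V^0+\int_1^w(w/s)^\nu s^{2\sigma}X\,\frac{ds}{s},\qquad U=U^0+\int_1^wV\,\frac{ds}{s}.
\]
Then $DU=V$ and $D(D-\nu)U=w^{2\sigma}X$.

Put $\hat V=w^{-\sigma}V$ and $\hat W=w^{-2\sigma}W[U]$. Since $|w/s|^\nu\le|w/s|^\sigma$, \eqref{gain} shows that $X_i$ contributes to $\hat V_i$ with a factor $C/(1+i)$, and to $U_i$ with a factor $C/(1+i)^2$. These factors absorb the losses in \eqref{nagumo}. Using $2\sigma\le1$, we obtain
\[
\|U-U_*\|+\|\hat V\|\le C(\eta+\|X\|),\qquad\|\hat W\|\le Cr(\eta+\|X\|),
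\]
with the analogous bounds for differences.

By \eqref{split}, the equation to be solved is
\[
X=w^{-2\sigma}f+Q(U,V)[\hat V,\hat V]+L(U,V,W)\hat W .
\]
On the ball $\|X\|\le2\eta$, the right side has norm at most $\eta+C\eta(\eta+r)$ and Lipschitz constant at most $C(\eta+r)$. For small $r$ and $\eta\le r/6$ it is a contraction of the ball. On $\frac12B$ we have $\varepsilon\omega/\Delta\le r$, so all the series converge at the actual value of $\varepsilon$. There $DU=O(|w|^\sigma)$ and $|U-U_*|\le C\eta$, which gives the last assertion.
\end{proof}

\section{The ambient metric and its boundary}
\subsection{Proof of Theorem \ref{main}}
In a chart, apply Proposition \ref{series} to $U=(\mu,g_w)$ with $U_0=(|\det g|^{-\gamma/2},g)$ and $U_1=(0,k)$. Then $\mu$ is independent of $w$. Define $\rho$ and $u$ by \eqref{fluid}. By Section 4.1 this is an ambient space, and by Proposition \ref{series}(ii) it is the only one with the stated properties. The equations are tensorial, so the local solutions agree near $M$ on overlaps and patch together. Property (i) is part of Proposition \ref{series}. Property (ii) follows from $\rho\sim\rho_0w^{2m-2}$ and \eqref{ids}.

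For (iii) we use the Euler equations in the form
\[
\dv_G(\rho^{1/(1+\gamma)}u)=0,\qquad i_u\,d(\rho^{\gamma/(1+\gamma)}u^\flat)=0 .
\]
Put
\[
\Theta=(\rho/\rho_0)^{1/(1+\gamma)}\,\Gamma\,w^{-md}(\det g_w/\det g)^{1/2},\qquad \Phi=\Theta^\gamma\Gamma^{1-\gamma},\qquad\zeta=\Phi\,\xi^\flat/N .
\]
Then $\Theta\to1$. By \eqref{ids}, $\rho^{\gamma/(1+\gamma)}u^\flat$ is a constant multiple of $w^{-\nu-1}(\Phi\,dw+\zeta)$. The first Euler equation and the tangential part of the second become
\begin{equation}\label{euler}
D\Theta=-w\dv_g(N\Theta\xi),\qquad (D-\nu-1)\zeta=w\,d_x\Phi-wN\,i_\xi d_x\zeta .
\end{equation}

By \eqref{J}, $\zeta/w$ is a convergent series in $w^2$ and $z$ without constant term. Suppose $\zeta\ne0$, and let $a>1$ be the lowest power of $w$ occurring in it. The first equation in \eqref{euler} gives $\Theta-1=O(w^{a+1})$, and also $\Gamma-1=O(w^{2a})$. The right side of the second equation is therefore $o(w^a)$, which forces $a=\nu+1$. This is impossible if $\nu\le0$.

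If $\nu>0$ is not resonant, the terms in $w^\nu$ of $K$ and $N$ are $\frac\nu2g^{-1}k$ and zero. By \eqref{J} and \eqref{fluid}, the coefficient of $w^{\nu+1}$ in $\zeta$ is then
\[
\frac{\nu}{2(1+\gamma)\rho_0}\dv_gk .
\]
So $\xi=0$ exactly when $\dv_gk=0$. \qed

\medskip
As an illustration, for $k=0$ and $\nu\neq2$, equation \eqref{evol} gives
\[
g_w=g-\frac{w^2}{\nu-2}\big(\Ric(g)-\kappa R(g)\,g\big)+o(w^2).
\]
For $d=3$, the trace-free part of this term agrees with Eq.~(37) of \cite{kks}, after the change of sign and of time variable. For $\nu=2$ one finds instead $\mathcal O=\Ric(g)-\kappa R(g)g$, so the logarithm does occur.

The recursion for the coefficients uses only differentiation and algebra. For smooth $(g,k)$ it therefore yields a formal solution, and Borel's lemma gives a metric satisfying \eqref{field} to infinite order at $M$.

\subsection{The asymptotic condition}
Since $\gamma\ne-1$, $\rho$ is the only simple eigenvalue of $G^{-1}\Ein(G)$. The function
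\[
s=(\rho/\rho_0)^{1/(2m-2)}
\]
is thus determined by $G$ alone. It has the form $we^\varphi$ with $\varphi$ tame. Lemma \ref{coord} then provides coordinates $(s,\hat x)$, which we call \emph{canonical}.

\begin{lemma}\label{residual}
Let $G,\tilde G$ be ambient spaces over $M$ that obey \eqref{gauge} and have $N_0=\tilde N_0=1$. Let $g,\tilde g$ be the limits of $g_w,\tilde g_w$, and, if $\nu>0$, let $g_1,\tilde g_1$ be their coefficients of $w^\nu$. An isometry between $G$ and $\tilde G$ extending continuously to the identity of $M$ exists if and only if $\tilde g=g$ and, for $\nu>0$, $\tilde g_1-g_1$ is pure trace. It is unique near $M$.
\end{lemma}

\begin{proof}
Such an isometry preserves $s$, its gradient lines and their end points. It is therefore the identity in canonical coordinates, which proves uniqueness.

It also follows that $\tilde w=we^\chi$ with $\chi$ tame, and that $(\tilde w,\tilde x)$ are the coordinates of Lemma \ref{coord}. By \eqref{lead}, $\chi_0=0$ and $\tilde g=g$. The function $\chi$ solves \eqref{chi} with $\mathfrak g=0$. Apply Proposition \ref{series} to the combined system for $(\mu,g_w,\chi)$, and compare with the solution $\chi=0$. If $\nu\le0$ we get $\chi=0$. If $\nu>0$ we get $\chi=\chi_1w^\nu+o(|w|^\nu)$, and \eqref{shift} gives $\tilde g_1-g_1=2m\chi_1g$.

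Conversely, for $\nu>0$, define $\chi_1$ by this last relation and solve \eqref{chi} with data $(0,\chi_1)$. In the new coordinates $G$ obeys \eqref{gauge} and has the same data as $\tilde G$. It equals $\tilde G$ by Proposition \ref{series}(ii). For $\nu\le0$ that proposition gives $G=\tilde G$ directly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Suppose that $\Psi$ exists. Then $\rho'\circ\Psi=c^{-2}\rho$, so $s'\circ\Psi=\alpha s$. In canonical coordinates, therefore, $\Psi(s,\hat x)=(\alpha s,\psi(\hat x))$. A homothety of analytic metrics is linear in normal coordinates, and so is analytic. Hence $\psi$ is an analytic diffeomorphism.

Now let $\psi$ be any analytic diffeomorphism, and put $\Psi_0(w,x)=(\alpha w,\psi(x))$. The metric $\tilde G=c^{-2}\Psi_0^*G'$ is an ambient space obeying \eqref{gauge}, with $\tilde N_0=1$ and $\tilde g_w=\alpha^{-2}\psi^*g'_{\alpha w}$. Thus
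\[
\tilde g=\alpha^{-2}\psi^*g',\qquad\tilde{\mathcal O}=\alpha^{\nu-2}\psi^*\mathcal O',\qquad\tilde g_1=\alpha^{\nu-2}\psi^*k'+\tilde{\mathcal O}\log\alpha .
\]
A map $\Psi$ satisfies (i) exactly when $\Psi_0^{-1}\circ\Psi$ is an isometry from $G$ to $\tilde G$ extending to the identity. By Lemma \ref{residual}, there is such an isometry, and only one, exactly when $\tilde g=g$ and the trace-free part of $\tilde g_1$ is $k$. Since $\tilde g=g$ implies $\tilde{\mathcal O}=\mathcal O$, this is condition (ii).
\end{proof}

For non-resonant $\nu$ it follows that the homotheties of $G[g,0]$ near its boundary form a group isomorphic to the homothety group of $(M,g)$.

It also follows that conformally related metrics $g$ and $e^{2\phi}g$ can have ambient spaces homothetic over the identity of $M$ only if $\phi$ is constant. This is the sense in which the asymptotic condition of \cite{ac1,review} holds. Each bulk selects one homothety class on its boundary. However, every analytic representative of a conformal class is selected by some bulk, so the conformal class alone does not single out a metric.

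\subsection{Genericity}
\begin{proof}[Proof of Theorem \ref{generic}]
(i) We work near a point of $M$ and proceed in three steps.
\begin{enumerate}
\item \emph{The gauge condition.} Apply Proposition \ref{forward} to $U=(N,g_w,\chi)$ with $F=(0,0,F_1)$. The source is
\[
f=\big(D(D-\nu)N,\ D(D-\nu)g_w,\ \mathfrak g\big),
\]
computed from the given metric, and it is $O(|w|^\delta)$. As data at $w_0$ take those of $(N,g_w)$, together with $\chi=D\chi=0$. The hypotheses hold if $2\sigma\le\delta$ and we choose first $B$ and then $w_0$ small. The first two components of the solution are the given $N$ and $g_w$, since they solve the same linear ordinary differential equations with the same data. The third is a tame solution of \eqref{chi}. By Lemma \ref{coord} we may now assume \eqref{gauge}.
\item \emph{The lapse.} Solve \eqref{chi} by Proposition \ref{series}, with data $\chi_0=-(m-1)^{-1}\log N_0$ and $\chi_1=0$. By \eqref{lead} we may now assume $N_0=1$.
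\item \emph{The trace.} By Lemma \ref{residual}, the metric is isometric to $G[g,k]$, where $g=g_0$ and $k$ is the trace-free part of $g_1$.
\end{enumerate}
The same lemma shows that $(g,k)$ and the isometry are unique. The local constructions therefore patch together near $M$.

(ii) In each chart, apply Proposition \ref{forward} to \eqref{evol} with $f=0$, $w_0=1$ and
\[
U^0=\big(|\det h|^{-\gamma/2},\,h\big),\qquad V^0=\big(0,\,2h(S+mI)\big).
\]
Its hypotheses follow from \eqref{small} once $\eta$ is small enough. The function $\mu$ is independent of $w$, and $N=1$ at $w=1$. So this slice has metric $h$ and shape operator $K-mI=S$. With \eqref{fluid} we obtain an ambient space defined for $0<w\le1$.

Near $w=1$, equation \eqref{fuchs} is a regular Cauchy--Kovalevskaya system. Its solutions are unique among those holomorphic in $x$ \cite{nishida}. The local solutions therefore agree on overlaps near $w=1$, and then for all $w$ by analyticity.

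(iii) For the metric $w_0^{2m-2}G$, the slice $w=w_0$ has induced metric $w_0^{-2}g_{w_0}$ and shape operator $(K-mI)/N$. Around each point take a chart in which $g=\mathrm{diag}(\pm1)$ at the origin, and use the coordinates $x/w_0$. As $w_0\to0$, the two tensors converge to $\mathrm{diag}(\pm1)$ and $-mI$ on the polydisc of radius $1/\eta$. By compactness, the charts can be chosen so that this is uniform over $M$.
\end{proof}

\subsection{Singularities on the boundary}
Take $d=4$ and $-1<\gamma<-1/2$. The bulk then obeys the null energy condition, and $M$ lies at infinite distance along the curves of constant $x$.

Theorem \ref{main} applies to the Kruskal spacetime, to the Schwarzschild spacetime of negative mass, and to the dust Friedmann universes. By Theorem \ref{rigid}, each is recovered from its bulk up to a constant factor. Such a factor affects neither geodesic incompleteness nor causal structure.

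Hence the existence of an ambient metric, together with the asymptotic condition, excludes neither cosmological nor naked singularities, contrary to what is suggested in \cite{ac1,review}. This complements the topological objections of \cite{pap,paps}. Our construction is local near $M$, and the width of the bulk neighbourhood may shrink as a singularity of $g$ is approached.

\subsection{The two exceptional fluids}
Neither excluded value of $\gamma$ is an artefact of the method. For $\gamma=-1$ the density is constant, only the conformal class is determined, and $k$ is constrained \cite{fg}.

For $\gamma=-1+2/d$ the flat solution is a cone, and \eqref{form} is replaced by $G=e^{2t}(N^2dt^2+g_t)$. Suppose that $(N,g_t)$ converges with all derivatives to a non-degenerate limit $(N_0,g_0)$ as $t\to\infty$ or $t\to-\infty$, and that $u$ becomes normal to the slices. The limiting metric $e^{2t}(N_0^2dt^2+g_0)$ then has an Einstein tensor of the form \eqref{field} with $u$ normal.

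Its slices have shape operator $e^{-t}N_0^{-1}I$, so the Codazzi equation gives $d_x(1/N_0)=0$. The limit is thus a warped product, and $g_0$ is Einstein by Section \ref{warped}. For this fluid the boundary metric cannot be prescribed freely.

\section{The road ahead}
The results above suggest the following problems.
\begin{itemize}
\item[A.] \emph{Smooth boundaries.} For a Lorentzian boundary, evolution in $w$ is not a hyperbolic Cauchy problem. It is open whether every smooth $g$ admits some $k$ for which an exact solution exists.
\item[B.] \emph{Regular interiors.} One may ask which pairs $(g,k)$ come from a complete bulk. If ambient cosmology restricts the singularities of an analytic spacetime, the restriction must come from a global condition of this kind.
\item[C.] \emph{Nonlinear fluids.} The elimination of the fluid in Section 4.1 is algebraic. It may extend to the equations of state $P=\gamma\rho^\lambda$ that give regular braneworlds \cite{ack}, although the asymptotics will be different.
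\end{itemize}

\end{document}
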